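\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\cV}{\mathcal V}

\title[Singularities on Fano fibrations via Gauss valuations]{Singularities on vertical $\epsilon$-lc Fano fibrations via Gauss valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

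\begin{abstract}
Let $f:(X,B)\to Z$ be a Fano type log Calabi-Yau fibration of relative dimension $d$ which is $\epsilon$-lc along the inverse image of a subvariety $V\subseteq Z$. Birkar and Chen showed that the generalised pair induced on $Z$ is generalised $\delta$-lc along $V$ for some $\delta=\delta(d,\epsilon)>0$. They reduce to the case $V=Z$, which Birkar had settled using toroidal and toric geometry. We give a short direct proof of the whole statement, including the case $V=Z$. The toroidal and toric arguments are replaced by an exchange lemma for Gauss valuations, a Newton polygon, and Dirichlet's approximation theorem.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, the ground field $k$ is algebraically closed of characteristic zero and varieties are quasi-projective.

If $f:X\to Z$ is a Fano type contraction and $K_X+B\sim_\R 0/Z$, the canonical bundle formula puts a generalised pair $(Z,B_Z+M_Z)$ on the base. Shokurov predicted that a positive lower bound for the log discrepancies of $(X,B)$ forces one for the base, and Birkar proved this in \cite{Bi23}. Shokurov also predicted that only the divisors lying over the relevant part of $Z$ should matter (see \cite[Conjecture 1.5]{HJL22}). To state the theorem of Birkar and Chen \cite[Theorem 1.3]{BC24} in this direction, we recall their terminology.

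\begin{defn}
A pair or generalised pair on $X$ is \emph{(generalised) $\epsilon$-lc along} a closed subset of $X$ if every prime divisor over $X$ with centre inside this subset has log discrepancy at least $\epsilon$. Given a contraction $X\to Z$, it is \emph{$\epsilon$-lc vertically over $Z$} if this bound holds for every prime divisor over $X$ whose centre does not dominate $Z$.
\end{defn}

\begin{thm}\label{thm:main}
For every integer $d\geq 0$ there is $c_d>0$ with the following property. Suppose that $\epsilon\in\R^{>0}$, that $(X,B)$ is a pair, that $f:X\to Z$ is a contraction, and that $V\subseteq Z$ is a closed subvariety, where
\begin{itemize}
\item $f$ has relative dimension $d$,
\item $X$ is of Fano type over $Z$,
\item $K_X+B\sim_\R 0/Z$, and
\item $(X,B)$ is $\epsilon$-lc along $f^{-1}V$.
\end{itemize}
Put $\delta=c_d\min\{\epsilon,1\}^{2^d}$. Then $(Z,B_Z+M_Z)$ is generalised $\delta$-lc along $V$.
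\end{thm}

The proof in \cite{BC24} is a reduction to the case $V=Z$, which is \cite[Theorem 1.1]{Bi23}. That case rests on bounded toroidal and toric models \cite{Bi25} and on a long analysis of the resulting toric problem. Our aim is a proof that uses no result of these three papers. The substantial results we quote are the minimal model program of \cite{BCHM10}, Ambro's canonical bundle formula, rational connectedness of log Fano varieties, boundedness of lc complements, and boundedness of terminal Fano varieties. They are stated in Section 2.

The essential case is a terminal Mori fibre space over a curve, and the idea there is as follows. Let $v$ be a valuation computing the lc threshold of a fibre. It is an lc place of a bounded complement. Using this, we exchange the members of a transcendence basis one at a time until $v$ is monomial in functions $y_1,\dots,y_d$ of bounded degree. We then vary the weights of the $y_i$. By a Newton polygon computation, the log discrepancy is a Lipschitz function of the weights, with a bounded constant. If the threshold were very small, Dirichlet's theorem would give nearby weights defining a divisor over the same point with log discrepancy less than $\epsilon$. Only vertical divisors are compared with $\epsilon$, so the local statement takes no more work than the global one.

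\begin{rem}
(1) Explicit bounds were found by Chen for $d=1$ \cite{Ch22} and for toric fibrations \cite{Ch23}, where the exponent $2^d$ already appears.

(2) Cutting the base to a curve and inducting along Mori fibre spaces follow \cite{Bi23,BC24}. The use of a bounded complement with a prescribed lc place comes from \cite{Bi21,Bi23}. The model in Lemma \ref{lem:complement} is also constructed in \cite[\S1]{OA26}, where it is used together with charts on which discrepancies have uniformly bounded variation. Approximating a monomial valuation by one with small denominators is familiar from the toric case; see \cite{AB14} and the toric part of \cite{Bi23}. The function $A_\omega$ below is essentially the weight function of \cite{MN15}.

(3) The closest recent work is that of Bie, Du and Yu \cite{BDY26}, which builds on a projection method of Jiao \cite{Ji26}. They obtain a relative discrepancy bound of order $\epsilon^{2^d}$, and they pass between terminal Fano varieties and projective space by characteristic polynomials, much as in Lemma \ref{lem:newton}. So we claim neither the exponent nor that device. Their method removes one variable at a time, and at each step encodes the contact orders of the roots of the boundary in ideals whose degrees must be controlled. Here a single set of coordinates and a single approximation do that work.

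(4) To our knowledge, what is new is the exchange argument of Lemma \ref{lem:exchange} and the short route through Lemma \ref{lem:mfs} that it makes possible.
\end{rem}

As in \cite{BC24}, the theorem has the following two consequences.

\begin{cor}\label{cor:vertical}
In Theorem \ref{thm:main}, replace the last assumption by the assumption that $(X,B)$ is $\epsilon$-lc vertically over $Z$. Then $(Z,B_Z+M_Z)$ is generalised $\delta$-lc.
\end{cor}

\begin{cor}\label{cor:mult}
Let $f:X\to Z$ be a contraction of relative dimension $d$ with $X$ klt and $-K_X$ ample over $Z$. Assume that $X$ is $\epsilon$-lc vertically over $Z$, where $0<\epsilon\leq1$, and put $\delta=c_d(\epsilon/2)^{2^d}$. Then the fibres of $f$ over codimension one points have multiplicities at most $1/\delta$, and $Z$ is $\delta$-lc whenever $K_Z$ is $\Q$-Cartier.
\end{cor}

\section{Preliminaries}
Our notation is that of \cite{KM98,BCHM10}. A \emph{contraction} $f:X\to Z$ is a projective morphism of normal varieties with $f_*\mathcal O_X=\mathcal O_Z$. In a \emph{sub-pair} $(X,B)$ the divisor $B$ may have negative coefficients; in a \emph{pair} it is effective. We write $\mu_TB$ for the coefficient of $T$ in $B$, and $a(T,X,B)$ for the log discrepancy.

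\subsection{Thresholds}
Let $f:X\to Z$ be a contraction, $(X,B)$ a sub-pair, and $D$ a prime divisor over $Z$. A prime divisor $T$ over $X$ \emph{lies over $D$} if $\ord_T|_{k(Z)}=m\ord_D$ for some $m>0$. We then write $m(T/D)=m$. Put
$$
\lambda_D=\lambda_D(X,B)=\inf_{T\text{ over }D}\frac{a(T,X,B)}{m(T/D)}.
$$
To compute this number, take a resolution $Z'\to Z$ on which $D$ appears. Take a log resolution $W\to X$ which maps to $Z'$, and let $K_W+B_W$ be the pullback of $K_X+B$. We require that $B_W$, the exceptional divisors and the pullback of $D$ are all supported on one reduced simple normal crossing divisor $\Sigma$. Let $E_i$ be the components of $\Sigma$ lying over $D$.

\begin{lem}\label{lem:snc}
{\rm(1)} If $a(T,X,B)\geq0$ for all $T$ over $D$, then $(X,B)$ is sub-lc over the generic point of $Z$.

{\rm(2)} Suppose that $(X,B)$ is sub-lc over the generic point of $Z$. Then
$$\lambda_D=\min_i \frac{a(E_i,X,B)}{m(E_i/D)}.$$
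If $a(E_i,X,B)\geq\epsilon>0$ for all $i$, then $a(T,X,B)\geq\epsilon$ for all $T$ over $D$.
\end{lem}
\begin{proof}
Write $a(\cdot)=a(\cdot,X,B)$. A horizontal component $H$ of $\Sigma$ meets some $E_i$ over the generic point of $D$. The blowup of this intersection with weights $(j,1)$ gives a divisor over $D$ with log discrepancy $ja(H)+a(E_i)$. Letting $j\to\infty$ proves (1).

Let $T$ lie over $D$. A component of $\Sigma$ containing the centre of $T$ is horizontal or is one of the $E_i$. Since $(W,\Sigma)$ is lc, in case (2) we get
$$
a(T)\geq\sum_i a(E_i)\ord_T(E_i),\qquad m(T/D)=\sum_i m(E_i/D)\ord_T(E_i).
$$
Both claims follow.
\end{proof}

\subsection{Canonical bundle formula}
Suppose that $K_X+B\sim_\R0/Z$ and that $(X,B)$ is an lc pair over the generic point of $Z$. By Lemma \ref{lem:snc}, $\lambda_D$ is the lc threshold of the pullback of $D$ over the generic point of $D$. The discriminant on a model $Z'$ is $B_{Z'}=\sum_D(1-\lambda_D)D$. The moduli divisor $M_{Z'}$ is chosen so that $K_{Z'}+B_{Z'}+M_{Z'}$ and $K_X+B$ have $\R$-linearly equivalent pullbacks. By the definition of generalised log discrepancies,
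\begin{equation}\label{eq:cbf}
a(D,Z,B_Z+M_Z)=\lambda_D(X,B).
\end{equation}
The proof of Theorem \ref{thm:main} needs nothing else about generalised pairs.

\begin{thm}[{\cite[Theorem 0.2]{Am04}, \cite[Theorem 3.3]{Am05}}]\label{thm:ambro}
Let $X\to Y$ be a contraction of projective varieties. Let $(X,B)$ be a sub-pair with $K_X+B\sim_\Q0$ which is a klt pair over the generic point of $Y$. Then on a sufficiently high resolution $Y'\to Y$,
\begin{itemize}
\item $a(S,Y',B_{Y'})=\lambda_S(X,B)$ for every prime divisor $S$ over $Y$, and
\item $M_{Y'}\sim_\Q-(K_{Y'}+B_{Y'})$ is $\Q$-linearly equivalent to the pullback of a nef and big $\Q$-divisor under a contraction onto a projective variety.
\end{itemize}
\end{thm}

\subsection{Forms and valuations}
Let $\FF$ be a function field of transcendence degree $s$ over $k$. By a \emph{valuation} of $\FF$ we mean $c\ord_T$, where $c\in\Q^{>0}$ and $T$ is a prime divisor on a normal model of $\FF$. These are exactly the discrete $\Q$-valued valuations of $\FF/k$ whose residue field has transcendence degree $s-1$ (cf.\ \cite[Lemma 2.45]{KM98}). The class is preserved by extension to a finite field extension, and by restriction to a subfield containing $k$ when the restriction is non-trivial.

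A \emph{form of index $l$} on $\FF$ is a symbol $\omega=\sigma^{1/l}$ with $0\neq\sigma\in(\bigwedge^s\Omega_{\FF/k})^{\otimes l}$. On a normal model $X$ it has a divisor $\Div\omega=\frac1l\Div\sigma$. The sub-pairs $(X,B)$ with $l(K_X+B)\sim0$ are exactly those with $B=-\Div\omega$ for such an $\omega$. We set
$$
A_\omega(c\ord_T)=c(1+\mu_T\Div\omega).
$$
Thus $A_\omega(\ord_T)=a(T,X,B)$ for every $T$ over $X$. In particular, log discrepancies depend on $\omega$ and not on the model.

If $w$ is a valuation of a function field $\LL$ and $\rho\in\Q$, the \emph{Gauss extension} of $w$ to $\LL(x)$ with weight $\rho$ on $x$ is the valuation
$$
w_\rho\Big(\sum c_ix^i\Big)=\min_i\{w(c_i)+i\rho\}\qquad(c_i\in\LL).
$$

\begin{lem}\label{lem:rules}
{\rm(1)} If $\omega^l=h\theta^l$ with $h\in\FF^*$, then $A_\omega(v)=A_\theta(v)+v(h)/l$.

{\rm(2)} If $\omega$ is a form on $\FF$ and $v$ is a valuation of a finite extension of $\FF$, then $A_\omega(v)=A_\omega(v|_\FF)$.

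{\rm(3)} If $\xi$ is a form of index one on $\LL$, then $A_{\xi\wedge dx/x}(w_\rho)=A_\xi(w)$.
\end{lem}
\begin{proof}
Part (1) is clear. Part (2) is the Hurwitz formula: if $\ord_T$ restricts to $m\ord_S$, then $\mu_T\Div\omega=m\mu_S\Div\omega+m-1$. For (3), we may assume $\rho\geq0$ after inverting $x$. Write $w=c\ord_S$ with $S$ on a smooth model $Y$. Then $w_\rho$ is the monomial valuation on $Y\times\mathbb A^1$ with weights $c$ and $\rho$ along $S\times\mathbb A^1$ and $Y\times\{0\}$. These two divisors have log discrepancies $A_\xi(\ord_S)$ and $0$.
\end{proof}

\subsection{Fano type contractions}
Recall that $X$ is \emph{of Fano type} over $Z$ if $-(K_X+C)$ is ample over $Z$ for some klt pair $(X,C)$. In this case the general fibres are rationally connected \cite{Zh06}.

Let $(W,\Delta)$ be a $\Q$-factorial klt pair, projective over $Z$. By \cite{BCHM10}, an MMP on $K_W+\Delta$ over $Z$ with scaling of an ample divisor ends with a Mori fibre space if $K_W+\Delta$ is not pseudo-effective over $Z$. If $K_W+\Delta$ is pseudo-effective and $\Delta$ is big over $Z$, it ends with a model on which the log canonical divisor is semi-ample over $Z$.

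We need the following special cases of two theorems of Birkar.

\begin{thm}[{\cite[Theorem 1.1]{Bi21}}]\label{thm:bab}
For each $d$ there is $e\in\N$ such that every terminal Fano variety $G$ of dimension $d$, over any algebraically closed field of characteristic zero, has $-eK_G$ very ample and $(-K_G)^d\leq e$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{Bi19}}]\label{thm:compl}
For each $d$ there is $n\in\N$ with the following property. Let $Y\to Z$ be a Fano type contraction onto a curve, with $\dim Y=d+1$, and let $z\in Z$. Let $(Y,T)$ be an lc pair with $T$ reduced and $-(K_Y+T)$ nef over $Z$. Then, after shrinking $Z$ around $z$, there is $\Lambda\geq T$ with $(Y,\Lambda)$ lc and $n(K_Y+\Lambda)\sim0$.
\end{thm}

\section{Proof of main results}
We deduce Theorem \ref{thm:main} from the following statement. It allows the vertical part of $B$ to be negative, which lets us change models freely.

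\begin{thm}\label{thm:rc}
For every integer $d\geq0$ there is $c_d\in(0,1]$ with the following property. Let $f:X\to Z$ be a contraction, $(X,B)$ a sub-pair with rational coefficients, $D$ a prime divisor over $Z$, and $\epsilon\in(0,1]$. Assume that
\begin{itemize}
\item the general fibres of $f$ are rationally connected of dimension $d$,
\item $K_X+B\sim_\Q0/Z$,
\item $(X,B)$ is a klt pair over the generic point of $Z$, and
\item $a(T,X,B)\geq\epsilon$ for every $T$ lying over $D$.
\end{itemize}
Then $\lambda_D(X,B)\geq c_d\,\epsilon^{2^d}$.
\end{thm}

The next four lemmas treat the main case. In them we keep the assumptions of Theorem \ref{thm:rc} and suppose in addition that
\begin{itemize}
\item $Z$ is a curve and $D=z$ is a closed point,
\item $X$ is $\Q$-factorial and terminal, and $f$ is a Mori fibre space, and
\item $B=-\Div\omega_B$ for a form $\omega_B$.
\end{itemize}
Put $\KK=k(Z)$ and $\FF=k(X)$, and let $t\in\KK$ be a local parameter at $z$. Let $\cV$ be the set of valuations of $\FF$ extending $\ord_z$. Its elements are the valuations $\ord_T/m(T/z)$ with $T$ over $z$. Hence
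$$\lambda:=\lambda_z(X,B)=\min_{v\in\cV}A_{\omega_B}(v).$$

Let $X_\eta$ be the generic fibre. Call a form $\omega$ on $\FF$ \emph{zero-free} if $\Div\omega\leq0$ on $X_\eta$. For example, $\omega_B$ is zero-free. Every divisor on $X_\eta$ is $\Q$-linearly equivalent to a multiple of the ample divisor $-K_{X_\eta}$. So we can define the \emph{degree} of $h\in\FF^*$ through its divisors of zeros and poles on $X_\eta$:
$$
(h)_0\sim(h)_\infty\sim_\Q-(\deg h)K_{X_\eta}.
$$
Apply Theorem \ref{thm:bab} to the geometric generic fibre. It shows that $\FF/\KK$ has a transcendence basis whose members have degree at most $e$. Moreover, every transcendence basis $y=(y_1,\dots,y_d)$ satisfies
\begin{equation}\label{eq:bezout}
[\FF:\KK(y)]\leq e\prod_i\deg y_i.
\end{equation}
Indeed, take a resolution of $X_\eta$ on which the $y_i$ are morphisms to $\mathbb P^1$. The left side is the intersection number of their polar divisors there. These divisors are nef, and they are bounded above by the pullbacks of the $(y_i)_\infty$, which are also nef.

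To a transcendence basis $y$ we attach the form
$$
\theta_y=\frac{dt}{t}\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_d}{y_d}.
$$

\begin{lem}\label{lem:newton}
Let $y$ be a transcendence basis of $\FF/\KK$ with all $\deg y_i\leq b$, and put $N=eb^d$. Let $\omega$ be a zero-free form of index $l$. Then there are $p_0,\dots,p_r\in\KK[y]$, of degree at most $2dNl$ in each variable and with $p_0p_r\neq0$, such that for every valuation $w$ of $\KK(y)$,
\begin{equation}\label{eq:newton}
\min_{v|w}A_\omega(v)=A_{\theta_y}(w)+\min_{j<r,\ p_j\neq0}\frac{w(p_j)-w(p_r)}{l(r-j)}.
\end{equation}
Here $v$ runs over the extensions of $w$ to $\FF$.
\end{lem}
\begin{proof}
Write $\omega^l=h\theta_y^l$. On $X_\eta$ we have
$$
\Div h\leq-l\Div\theta_y\leq l\sum_i\big((y_i)_0+(y_i)_\infty\big),
$$
so $\deg h\leq2dbl$. Let $P(y,h)=\sum_{j=0}^rp_j(y)h^j=0$ be the irreducible polynomial relation over $\KK$ between $y_1,\dots,y_d,h$. Suppose $y_i$ occurs in $P$. Then replacing $y_i$ by $h$ gives another transcendence basis, and $\deg_{y_i}P$ is the degree of $y_i$ over the field which this basis generates. By \eqref{eq:bezout},
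$$\deg_{y_i}P\leq eb^{d-1}\deg h\leq2dNl.$$

Fix an extension of $w$ to an algebraic closure of $\KK(y)$. The numbers $v(h)$, for $v|w$, are exactly the values of the roots of $P(y,\cdot)$. By the Newton polygon, the smallest of them is $\min_{j<r}w(p_j/p_r)/(r-j)$. Now apply Lemma \ref{lem:rules} (1) and (2).
\end{proof}

We say that $v\in\cV$ is \emph{monomial} in $y_1,\dots,y_i$ if the value of every polynomial in $y_1,\dots,y_i$ over $\KK$ is the minimum of the values of its terms. The next lemma is the key step.

\begin{lem}\label{lem:exchange}
Let $\omega$ be a zero-free form of index $n$, and suppose that $v\in\cV$ minimises $A_\omega$ on $\cV$. Then $v$ is monomial in a transcendence basis of $\FF/\KK$ whose degrees are bounded in terms of $d$ and $n$.
\end{lem}
\begin{proof}
Let $y$ be a transcendence basis with degrees at most $b\in\N$, and let the $p_j$ be given by Lemma \ref{lem:newton}. Put $\LL=\KK(y_1,\dots,y_{d-1})$ and $x=y_d$. Let $\mathcal P\subset\LL[x]$ consist of $x$ and the non-zero $p_j$. We claim that some $p\in\mathcal P$ satisfies
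\begin{equation}\label{eq:gauss}
v\Big(\sum c_ip^i\Big)=\min_iv(c_ip^i)\qquad\text{for all }c_i\in\LL.
\end{equation}

The claim implies the lemma. Indeed, $(p,y_1,\dots,y_{d-1})$ is then a transcendence basis with degrees at most $2d^2neb^{d+1}$. If $v$ is monomial in the first $i<d$ members of the old basis, then by \eqref{eq:gauss} it is monomial in the first $i+1$ members of the new one. So we start with $b=e$ and $i=0$, and make this exchange $d$ times.

To prove the claim, we first recall why $v|_{\LL(x)}$ is given by a disc; this is classical, cf.\ \cite{APZ88}. Extend $v|_{\LL(x)}$ to a $\Q$-valued valuation $\bar v$ on $\overline\LL(x)$. The field $\overline\LL$ has value group $\Q$ and an algebraically closed residue field $\kappa$. For $0\neq g\in\overline\LL(x)$, let $[g]$ be the residue of $g/c$, where $c\in\overline\LL$ has the same value as $g$. This is well defined and multiplicative up to $\kappa^*$. If $[g]\notin\kappa$, then $[g]$ is transcendental over $\kappa$, so
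\begin{equation}\label{eq:nocancel}
\bar v\Big(\sum c_ig^i\Big)=\min_i\bar v(c_ig^i)\qquad\text{for all }c_i\in\overline\LL.
\end{equation}
As $v(t)=1$, the restriction $v|_\LL$ is non-trivial. Comparing transcendence degrees, the residue field of $\LL(x)$ is transcendental over that of $\LL$. Thus $[g]\notin\kappa$ for some $g$. Factoring $g$, we find $\alpha\in\overline\LL$ with $[x-\alpha]\notin\kappa$. Put $\rho=\bar v(x-\alpha)$, and consider the disc
$$
\mathbb D=\{\beta\in\overline\LL\mid\bar v(\alpha-\beta)\geq\rho\}.
$$
If $\beta\in\mathbb D$, then $[x-\beta]$ is a polynomial of degree one in $[x-\alpha]$ over $\kappa$. Otherwise $[x-\beta]\in\kappa^*$. So any $p\in\mathcal P$ with a root in $\mathbb D$ has $[p]\notin\kappa$, and it satisfies \eqref{eq:gauss}.

Suppose that no member of $\mathcal P$ has a root in $\mathbb D$. We enlarge the disc to reach a contradiction. Let $\LL'$ be the finite extension of $\LL$ generated by $\alpha$ and the roots of the members of $\mathcal P$. For $s\in\Q$, let $w_s$ be the Gauss extension of $\bar v|_{\LL'}$ to $\LL'(x)$ with weight $s$ on $x-\alpha$. By \eqref{eq:nocancel}, $w_\rho$ agrees with $v$ on $\LL(x)$. For $s\leq\rho$ close to $\rho$, each of the finitely many roots $\beta$ satisfies
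$$w_s(x-\beta)=\min\{s,\bar v(\alpha-\beta)\}=\bar v(\alpha-\beta).$$
Hence $w_s(p)=v(p)$ for all $p\in\mathcal P$.

Write $\theta_y=\xi\wedge dx/x$, where $\xi$ is a top degree form on $\LL$. Since $\alpha$ is algebraic over $\LL$, we have $\xi\wedge d\alpha=0$. By Lemma \ref{lem:rules},
$$
\theta_y=\frac{x-\alpha}{x}\,\xi\wedge\frac{d(x-\alpha)}{x-\alpha}
\qquad\text{gives}\qquad
A_{\theta_y}(w_s|_{\LL(x)})=s-v(x)+A_\xi(v|_\LL).
$$
Now take $w=w_s|_{\LL(x)}$ in \eqref{eq:newton}, and let $s$ decrease slightly from $\rho$. The first term on the right strictly decreases and the second is constant. So some $v'\in\cV$ has $A_\omega(v')<A_\omega(v)$, a contradiction.
\end{proof}

The index of $\omega_B$ is not bounded, so we will apply Lemma \ref{lem:exchange} to a complement.

\begin{lem}\label{lem:complement}
Let $n$ be as in Theorem \ref{thm:compl}. There are a zero-free form $\omega$ of index $n$ and a valuation $v\in\cV$ which minimises both $A_\omega$ and $A_{\omega_B}$ on $\cV$.
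\end{lem}
\begin{proof}
Take $W$ as in Lemma \ref{lem:snc}, and let $F$ be its fibre over $z$. Choose a component $T$ of $F$, of multiplicity $m$, with $a(T,X,B)=\lambda m$. Shrink $Z$ so that the other fibres of $W\to Z$ are irreducible and do not occur in $B_W$. Then $B_W+\lambda F$ has coefficients at most $1$, with equality at $T$.

Let $E$ be the sum of the horizontal exceptional divisors of $W\to X$ and the components of $F$ other than $T$. We first contract $E$. Let $B^h$ be the birational transform of the horizontal part of $B$. For a small rational $s>0$, put
$$
\Delta=B^h+(1-s)E,\qquad G=\Delta-(B_W+\lambda F)+\tfrac1mF.
$$
Then $(W,\Delta)$ is klt, $K_W+\Delta\sim_\Q G/Z$, and $G$ is effective with support $E$. On the generic fibre, $\Supp\Delta$ contains the support of the pullback of the ample effective divisor $B|_{X_\eta}$, so $\Delta$ is big over $Z$. An MMP on $K_W+\Delta$ over $Z$ therefore ends with a $\Q$-factorial klt variety $Y$ on which $G_Y$ is semi-ample over $Z$. It contracts only components of $G$.

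On the generic fibre $G$ is exceptional over $X_\eta$, so it has Iitaka dimension zero. Hence the semi-ample divisor $G_Y$ is vertical. It is then nef over $Z$ and supported in the fibre over $z$, and it does not contain $T$. By Zariski's lemma, $G_Y=0$. Thus all fibres of $Y\to Z$ are irreducible, and $Y_\eta$ is isomorphic to $X_\eta$ in codimension one.

It follows that every divisor on $Y$ is $\Q$-linearly equivalent over $Z$ to a multiple of $-K_Y$, and that this multiple is positive for an ample divisor. So $-K_Y$ is ample over $Z$. As $T\sim_\Q0/Z$, so is $-(K_Y+T)$. Since $K_W+B_W+\lambda F\sim_\Q0/Z$, the pushdown $(Y,B^h_Y+T)$ of $(W,B_W+\lambda F)$ is crepant to it. Hence $(Y,T)$ is lc.

Theorem \ref{thm:compl} now gives, after shrinking $Z$, an lc pair $(Y,\Lambda)$ with $\Lambda\geq T$ and $\Lambda=-\Div\omega$ for a form $\omega$ of index $n$. This form is zero-free because $X_\eta$ and $Y_\eta$ have the same prime divisors. The function $A_\omega$ is non-negative on $\cV$ and vanishes at $v=\ord_T/m$. Finally, $A_{\omega_B}(v)=\lambda$.
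\end{proof}

\begin{lem}\label{lem:mfs}
We have $\lambda\geq c'_d\,\epsilon^{d+1}$, where $c'_d>0$ depends only on $d$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:complement} and \ref{lem:exchange}, some $v\in\cV$ with $A_{\omega_B}(v)=\lambda$ is monomial in a transcendence basis $y$ with degrees at most $b$, where $b\in\N$ depends only on $d$. Put $N=eb^d$. For $u\in\Q^d$, let $w_u$ be the iterated Gauss extension of $\ord_z$ to $\KK(y)$ with weight $u_i$ on $y_i$, and set
$$
\varphi(u)=\min_{v'|w_u}A_{\omega_B}(v').
$$
For $u^0=(v(y_1),\dots,v(y_d))$ the valuation $v$ extends $w_{u^0}$, so $\varphi(u^0)=\lambda$.

Apply Lemma \ref{lem:newton} to $\omega_B$, whose index we denote by $l$. By Lemma \ref{lem:rules} (3), $A_{\theta_y}(w_u)=A_{dt/t}(\ord_z)=0$. For $p_j\neq0$, the function $u\mapsto w_u(p_j)$ is a minimum of affine functions with gradients in $[0,2dNl]^d$. The factor $l$ cancels in \eqref{eq:newton}, and we obtain
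$$
|\varphi(u)-\varphi(u^0)|\leq4d^2N\,\|u-u^0\|_\infty.
$$

Let $Q=\lceil8d^2N^2/\epsilon\rceil$. By Dirichlet's theorem on simultaneous approximation, there are an integer $1\leq q\leq Q^d$ and a vector $u\in\frac1q\Z^d$ with $\|u-u^0\|_\infty\leq1/(qQ)$. Let $v'=\ord_T/m(T/z)$ be an extension of $w_u$ computing $\varphi(u)$. The value group of $w_u$ lies in $\frac1q\Z$, and its index in the value group of $v'$ is at most $[\FF:\KK(y)]\leq N$. Hence $m(T/z)\leq qN$. Since $T$ lies over $z$,
$$
\epsilon\leq a(T,X,B)=m(T/z)\,\varphi(u)\leq qN\Big(\lambda+\frac{4d^2N}{qQ}\Big)\leq NQ^d\lambda+\frac\epsilon2.
$$
As $Q\leq9d^2N^2/\epsilon$, we can take $c'_d=(2N)^{-1}(9d^2N^2)^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rc}]
We use induction on $d$. For $d=0$ the morphism $f$ is birational and we take $c_0=1$. Assume $d\geq1$.

\textbf{Step 1: reduction to a curve.} Replace $Z$ by a resolution on which $D$ appears, $X$ by the normalised main component of the fibre product, and $B$ by its crepant pullback. Take $W$, $\Sigma$ and the $E_i$ as in Lemma \ref{lem:snc}. Let $C\subseteq Z$ be a curve cut out by general hyperplane sections. It meets $D$ transversally; choose $z\in C\cap D$.

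By Bertini's theorem, the inverse image $X_C$ is a normal variety, $W_C\to X_C$ is a resolution, and $\Sigma|_{W_C}$ has simple normal crossings. Let $B_C$ be the pushdown of $B_W|_{W_C}$. By adjunction, $K_{W_C}+B_W|_{W_C}\sim_\Q0/C$, so $(X_C,B_C)\to C$ satisfies the first three assumptions of the theorem. The components of the fibre of $W_C$ over $z$ are cut out by the $E_i$, every $E_i$ contributes, and the coefficients and multiplicities are unchanged. By Lemma \ref{lem:snc} (2), the fourth assumption holds over $z$, and $\lambda_z(X_C,B_C)=\lambda_D(X,B)$.

So we may assume that $Z$ is a curve and $D=z$. After shrinking $Z$, we have $B=-\Div\omega_B$ for a form $\omega_B$. Compactify $X\to Z$ to a contraction of projective varieties. On this and every later model of $X$, we let $B$ be $-\Div\omega_B$. This keeps all log discrepancies unchanged.

\textbf{Step 2: reduction to a Mori fibre space.} Take a resolution of $X$ and run an MMP on its canonical divisor over $X$. We get a $\Q$-factorial terminal variety $X_1$ with $K_{X_1}$ nef over $X$. By the negativity lemma, $-\Div\omega_B\sim_\Q-K_{X_1}$ is still effective on $X_1$ over the generic point of $Z$. The general fibres of $X_1\to Z$ are terminal and uniruled, so $K_{X_1}$ is not pseudo-effective over $Z$. Run an MMP on $K_{X_1}$ over $Z$ and replace $X$ by the outcome. The assumptions are preserved, $X$ is $\Q$-factorial and terminal, and there is a Mori fibre space $g:X\to Y$ over $Z$.

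If $\dim Y=1$, then $Y=Z$. In this case Lemma \ref{lem:mfs} gives the result, since $d+1\leq2^d$.

\textbf{Step 3: induction.} Otherwise $X\to Y$ and $Y\to Z$ have relative dimensions $d_1,d_2<d$ with $d_1+d_2=d$. Their general fibres are rationally connected: the former are Fano, and the latter are images of general fibres of $f$. For a prime divisor $S$ over $Y$, write $\lambda_S=\lambda_S(X,B)$.

We construct a sub-pair on $Y$ as in \cite{Am05}. Take $Y'$ as in Theorem \ref{thm:ambro}. The sub-pair $(X,B)$ is sub-klt over a neighbourhood $U$ of $z$, hence so is $(Y',B_{Y'})$. By Kodaira's lemma there is a $\Q$-divisor $R_0\geq0$ such that $M_{Y'}-\frac1jR_0$ is semi-ample for all $j\geq1$. Taking $j$ large and using Bertini's theorem, we find $0\leq R\sim_\Q M_{Y'}$ such that $(Y',B_{Y'}+2R)$ is sub-klt over $U$. Let $\Delta$ be the pushdown of $B_{Y'}+R$ to $Y$. Then $K_Y+\Delta\sim_\Q0$ and $a(S,Y,\Delta)=\lambda_S-\ord_S(R)$. Therefore
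\begin{equation}\label{eq:half}
0<\tfrac12\lambda_S\leq a(S,Y,\Delta)\leq\lambda_S
\end{equation}
for every $S$ whose centre meets the inverse image of $U$. If $S$ is a horizontal prime divisor on $Y$, then some horizontal prime divisor on $X$ lies over $S$, so $\lambda_S\leq1$. Thus $(Y,\Delta)$ is a klt pair over the generic point of $Z$.

Let $S$ lie over $z$. Every $T$ over $S$ also lies over $z$. By induction applied to $(X,B)\to Y$ and by \eqref{eq:half},
$$
a(S,Y,\Delta)\geq\epsilon':=\tfrac12c_{d_1}\epsilon^{2^{d_1}}.
$$
Induction applied to $(Y,\Delta)\to Z$ now gives $\lambda_z(Y,\Delta)\geq c_{d_2}(\epsilon')^{2^{d_2}}$. Finally, any $T$ over $z$ lies over some such $S$, and $m(T/z)=m(T/S)\,m(S/z)$. Hence
$$
\frac{a(T,X,B)}{m(T/z)}\geq\frac{\lambda_S}{m(S/z)}\geq\frac{a(S,Y,\Delta)}{m(S/z)}\geq c_{d_2}\Big(\frac{c_{d_1}}2\Big)^{2^{d_2}}\epsilon^{2^d}.
$$
We take $c_d$ to be the minimum of $c'_d$ and these finitely many constants.
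\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\epsilon\leq1$. Let $D$ be a prime divisor over $Z$ with centre in $V$. Every $T$ over $D$ has centre in $f^{-1}V$, so $a(T,X,B)\geq\epsilon$. By Lemma \ref{lem:snc} (1), $(X,B)$ is lc over the generic point of $Z$. By \eqref{eq:cbf}, we must show that $\lambda_D(X,B)\geq c_d\epsilon^{2^d}$.

Since $X$ is of Fano type over $Z$, the general fibres are rationally connected and there is a klt pair $(X,\Gamma)$ with $K_X+\Gamma\sim_\R0/Z$. For $0<s<1$ put $B'=(1-s)B+s\Gamma$. Then $(X,B')$ is klt over the generic point of $Z$. Write $K_X+B'$ as a real combination of principal divisors and pullbacks of Cartier divisors on $Z$. The condition that such a combination agrees with $K_X$ outside $\Supp B'$ is a rational system of linear equations in the coefficients, so its rational solutions are dense among its real ones. Letting $s\to0$, we obtain effective $\Q$-divisors $B_j\to B$, supported in $\Supp(B+\Gamma)$, such that $K_X+B_j\sim_\Q0/Z$ and $(X,B_j)$ is klt over the generic point of $Z$.

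Use one resolution $W$ in Lemma \ref{lem:snc} for $B$ and all the $B_j$. Let $\epsilon_j$ be the minimum of $\epsilon$ and the numbers $a(E_i,X,B_j)$. Then $\epsilon_j\to\epsilon$ and $\lambda_D(X,B_j)\to\lambda_D(X,B)$. For large $j$, Lemma \ref{lem:snc} (2) and Theorem \ref{thm:rc} give $\lambda_D(X,B_j)\geq c_d\epsilon_j^{2^d}$. Passing to the limit proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vertical}]
Given a prime divisor $D$ over $Z$, apply Theorem \ref{thm:main} with $V$ equal to the centre of $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
For a sufficiently divisible $j\geq2$, let $H\sim-jK_X/Z$ be a general member of a base point free linear system, and put $B=H/j$. Since $(X,H)$ is lc, $a(T,X,B)\geq\frac12a(T,X,0)$ for all $T$. By Corollary \ref{cor:vertical}, $\lambda_D(X,B)\geq\delta$ for every $D$ over $Z$. If $T$ is a prime divisor on $X$ lying over $D$, then $\delta\,m(T/D)\leq a(T,X,B)\leq1$, which bounds the multiplicities. If $K_Z$ is $\Q$-Cartier, then $a(D,Z,0)\geq a(D,Z,B_Z+M_Z)\geq\delta$ by the negativity lemma, because $B_Z\geq0$ and the moduli divisor is nef on a high model.
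\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AB14]{AB14} V. Alexeev and A. Borisov, \emph{On the log discrepancies in toric Mori contractions}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3687--3694.

\bibitem[APZ88]{APZ88} V. Alexandru, N. Popescu and A. Zaharescu, \emph{A theorem of characterization of residual transcendental extensions of a valuation}, J. Math. Kyoto Univ. \textbf{28} (1988), 579--592.

\bibitem[Am04]{Am04} F. Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004), 229--255.

\bibitem[Am05]{Am05} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005), 385--403.

\bibitem[BDY26]{BDY26} P. Bie, P. Du and Z. Yu, \emph{Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

\bibitem[Bi19]{Bi19} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

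\bibitem[Bi21]{Bi21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[Bi23]{Bi23} C. Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[Bi25]{Bi25} C. Birkar, \emph{Toroidal and toric models of fibrations over curves}, arXiv:2510.05765.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon and J. M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BC24]{BC24} C. Birkar and B. Chen, \emph{Singularities on vertical $\epsilon$-log canonical Fano fibrations}, arXiv:2412.09382.

\bibitem[Ch22]{Ch22} B. Chen, \emph{Optimal bound for singularities on Fano type fibrations of relative dimension one}, arXiv:2210.08469.

\bibitem[Ch23]{Ch23} B. Chen, \emph{Effective bound for singularities on toric fibrations}, arXiv:2311.00985.

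\bibitem[HJL22]{HJL22} J. Han, C. Jiang and Y. Luo, \emph{Shokurov's conjecture on conic bundles with canonical singularities}, Forum Math. Sigma \textbf{10} (2022), e38.

\bibitem[Ji26]{Ji26} J. Jiao, \emph{Boundedness of minimal modifications}, arXiv:2610.05638.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[MN15]{MN15} M. Musta\c{t}\u{a} and J. Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015), 365--404.

\bibitem[OA26]{OA26} OpenAI, \emph{Uniform Cartier sections for Fano type contractions}, preprint, 25 September 2026, \url{https://github.com/openai/math}.

\bibitem[Zh06]{Zh06} Q. Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

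\end{thebibliography}
\end{document}
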